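\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Persuasion and Payments Through a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dughmi, Niazadeh, Psomas and Weinberg used Lagrangian duality to characterize optimal persuasion with symmetric actions when payments are forbidden, arbitrary or non-negative. We give one short, elementary proof for all three regimes. Averaging the persuasiveness constraints yields a single inequality, and a scheme meeting it with equality is written down directly. The proof needs neither strong duality nor the symmetrization of an optimal solution. It tells us which side of the dichotomy for non-negative payments an instance falls on, and it repairs the tie-breaking rule in the no-payment result. The same argument gives their characterizations for two actions and for many receivers with externalities.
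\end{abstract}

\section{Introduction}

A sender who wants to steer a receiver can choose what to tell her, and can also pay her to listen. \citet{DNPW19}, henceforth DNPW, showed that the best combination of these instruments often has a simple form: in each state, recommend an action maximizing a fixed weighted sum of the two players' payoffs. This paper gives their characterization a proof that is as simple as its statement.

\paragraph{The Models.}
We work in the Bayesian persuasion model of \citet{KG11}, with the payments introduced by DNPW. The sender commits to a rule for recommending one of $n$ actions, and to a payment for each recommendation, made only if it is followed. The main case is that of a prior invariant under permuting the actions. We also treat DNPW's extension of the multi-receiver model of \citet{AB19}, in which each receiver has two actions and may care about the actions of the others.

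\paragraph{Earlier Proofs.}
DNPW apply strong duality to a linear program with $n(n-1)$ persuasiveness constraints. They then prove that an optimal primal--dual pair can be symmetrized, and analyze the resulting Lagrangian in each payment regime. For many receivers they dualize a second program. The closest other work is by \citet[Theorem~1]{GHHS21}, who characterize the no-payment optimum geometrically, even with a limited number of signals. They move each state's expected payoff pair to its Pareto frontier, and then perform repeated exchanges between pairs of states until all these points share a slope. Their theorem does not involve payments.

\paragraph{One Inequality in Place of Duality.}
A persuasive scheme must in particular deter the receiver from switching to a uniformly random other action. This gives a lower bound on the total payment, and the bound is exact for symmetric schemes. So we never have to modify a competing scheme, or know in advance that an optimum exists. We bound all competitors at once and exhibit a symmetric scheme that attains the bound.

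The ingredients have precedents. That persuasiveness of a symmetric scheme is a single constraint appears in \citet{DX16} for i.i.d.\ actions, and in DNPW (Lemma~1) and \citet[Lemma~3]{GHHS21} for symmetric priors. Our upper bound is the easy direction of Lagrangian duality \citep{E63}, with the equal multipliers that DNPW identified. Randomizing at a threshold to make one constraint tight is the device of \citet{NP33}. Our contribution is to show that these elementary steps, each proved below, suffice for the whole characterization.

\paragraph{Our Results.}
We prove the main theorem of DNPW (their Propositions 3, 5 and 6; numbers refer to the arXiv version) for every symmetric prior. Let $\kappa=n/(n-1)$, and let $s$ and $r$ be the sender's and receiver's payoffs. There is a threshold $\alpha^*\ge0$ with the following properties.
\begin{enumerate}
\item \emph{No payments} (Proposition~\ref{prop:none}). An optimal scheme maximizes $s+\kappa\alpha^* r$ in each state. The weight $\kappa\alpha^*$ is the point at which maximizing a weighted sum becomes persuasive.
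\item \emph{Arbitrary payments} (Proposition~\ref{prop:any}). An optimal scheme maximizes $s+\kappa r$ in each state.
\item \emph{Non-negative payments} (Proposition~\ref{prop:dich}). One of these two schemes is optimal: the first if $\alpha^*\le1$, and the second if $\alpha^*>1$.
\end{enumerate}
The first item needs one correction. DNPW's Proposition~3 breaks ties uniformly, and in that form it is false (Section~\ref{sec:example}). We prove it with their threshold and with ties broken correctly, in agreement with \citet{GHHS21}.

Section~\ref{sec:multi} derives DNPW's characterizations for two actions and for many receivers (their Propositions 4, 7 and 8) from the same argument. We do not address the separate algorithmic reduction in their Appendix~B.

\section{Preliminaries}

\paragraph{Persuasion with payments.}
A state $\theta$ is drawn from a prior $\mu$ on a finite set, and ``every state'' means every state of positive probability. There are $n\ge2$ actions. Action $i$ gives the sender $s_\theta(i)$ and the receiver $r_\theta(i)$. A \emph{scheme} $\phi$ recommends a random action $I$, equal to $i$ with probability $\phi_\theta(i)$ in state $\theta$. The receiver is paid $p(i)$ for following recommendation $i$. Write $P(i)=\Pr[I=i]\,p(i)$ and
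\[
S(\phi)=\E[s_\theta(I)],\qquad t=\sum_i P(i),\qquad U(\phi,P)=S(\phi)-t .
\]
The sender maximizes her utility $U$ over \emph{persuasive} pairs $(\phi,P)$, those with
\[
P(i)\ \ge\ T_i:=\max_{j\ne i}G(i,j)\quad\text{for all }i,
\qquad\text{where } G(i,j)=\E\big[\one\{I=i\}\,(r_\theta(j)-r_\theta(i))\big].
\]
Following DNPW, we call the $T_i$ the \emph{optimal payments} for $\phi$. They can always be implemented, since $T_i=0$ when $i$ is never recommended. Payments may be arbitrary, non-negative, budget balanced ($t=0$), or forbidden ($P=0$).

\paragraph{Symmetry.}
In a \emph{symmetric instance}, a state is a vector $(\theta_1,\dots,\theta_n)$ of action types, the payoffs are $s_\theta(i)=\xi(\theta_i)$ and $r_\theta(i)=\rho(\theta_i)$, and $\mu$ is invariant under permuting coordinates. This includes i.i.d.\ actions. A scheme is \emph{symmetric} if permuting the types permutes the recommendation probabilities in the same way. Mixtures of symmetric schemes are symmetric.

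\section{One Inequality and One Threshold}
\label{sec:tools}

\subsection{The inequality}

Define the receiver's \emph{advantage} from action $i$ over a random other action, and its expectation under a scheme:
\[
d_\theta(i)=r_\theta(i)-\frac1{n-1}\sum_{j\ne i}r_\theta(j),
\qquad D(\phi)=\E[d_\theta(I)].
\]
Note that $\sum_i d_\theta(i)=0$, and that $d_\theta(i)$ equals $\kappa r_\theta(i)$ up to a term independent of $i$.

\begin{lemma}\label{lem:pay}
Every persuasive pair has $t\ge -D(\phi)$. If the instance and $\phi$ are symmetric, then $T_i=-D(\phi)/n$ for all $i$.
\end{lemma}
\begin{proof}
A maximum is at least an average, so
\[
t\ \ge\ \sum_i T_i\ \ge\ \sum_i\frac1{n-1}\sum_{j\ne i}G(i,j)\ =\ -D(\phi).
\]
Under symmetry, relabeling the actions shows that $G(i,j)$ is the same for all $i\ne j$. Then the $T_i$ are all equal, and the second inequality is an equality.
\end{proof}

\begin{definition}
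For $\alpha\ge0$, a scheme is \emph{$\alpha$-greedy} if in every state it recommends only maximizers of $s_\theta(i)+\alpha d_\theta(i)$, or equivalently of $s_\theta(i)+\kappa\alpha\, r_\theta(i)$. Let $\phi^\alpha$ recommend a uniformly random maximizer; in a symmetric instance it is symmetric. Let
\[
W(\alpha)=\E\big[\max_i\,\{s_\theta(i)+\alpha d_\theta(i)\}\big].
\]
\end{definition}

Every scheme has $S(\phi)+\alpha D(\phi)\le W(\alpha)$, with equality exactly when it is $\alpha$-greedy. Adding $\alpha\,(t+D(\phi))\ge0$ to the sender's utility therefore shows that, for every persuasive pair and every $\alpha\ge0$,
\begin{equation}\label{eq:key}
U(\phi,P)\ \le\ S(\phi)+\alpha D(\phi)-(1-\alpha)\,t\ \le\ W(\alpha)-(1-\alpha)\,t .
\end{equation}
The two ends can be equal only if $\phi$ is $\alpha$-greedy.

\subsection{The threshold}

Let $\alpha^*=\inf\{\alpha>0: D(\phi^\alpha)\ge0\}$. This is finite: for large $\alpha$, the scheme $\phi^\alpha$ recommends only maximizers of $d_\theta$, and $\max_i d_\theta(i)\ge0$ because $\sum_i d_\theta(i)=0$.

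\begin{lemma}\label{lem:thr}
Some mixture $\phi^*$ of at most two schemes $\phi^\alpha$ with $\alpha>0$ is $\alpha^*$-greedy and has $D(\phi^*)\ge0$ and $S(\phi^*)=W(\alpha^*)$.
\end{lemma}
\begin{proof}
An action that is not a maximizer at $\alpha^*$ is not a maximizer at nearby weights. There are finitely many states and actions, so $\phi^\alpha$ is $\alpha^*$-greedy for all $\alpha$ close enough to $\alpha^*$. By the definition of $\alpha^*$, some such $\beta>0$ has $D(\phi^\beta)\ge0$. If $\alpha^*=0$, take $\phi^*=\phi^\beta$. Otherwise any such $\gamma\in(0,\alpha^*)$ has $D(\phi^\gamma)<0$, and we mix $\phi^\beta$ and $\phi^\gamma$ so that $D(\phi^*)=0$. In both cases $\alpha^*D(\phi^*)=0$, so $S(\phi^*)=W(\alpha^*)$.
\end{proof}

\section{An Illustrative Example}
\label{sec:example}

The proofs do not depend on this section. Let three actions carry the (sender, receiver) payoffs $(h,0)$, $(0,1)$ and $(0,0)$ in uniformly random order, where $h>0$. The case $h=1$ is the introductory example of \citet{GHHS21}. The advantages are $-\frac12$, $1$ and $-\frac12$, so
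\[
W(\alpha)=\max\{h-\alpha/2,\ \alpha\}\qquad\text{and}\qquad \alpha^*=2h/3 .
\]

\paragraph{Why ties matter.}
For $\alpha<\alpha^*$, the scheme $\phi^\alpha$ recommends $(h,0)$ and is not persuasive without payments. At $\alpha^*$ it recommends $(h,0)$ and $(0,1)$ equally often. It then has $D=\frac14$, is persuasive by Lemma~\ref{lem:pay}, and earns $h/2$. DNPW's Proposition~3 asserts that this scheme is optimal. However, $\phi^*$ recommends $(h,0)$ with probability $\frac23$ and $(0,1)$ otherwise. It has $D=0$, is also persuasive, and earns $2h/3$.

\paragraph{When to pay.}
The sender could instead always recommend $(h,0)$ and pay $\frac12$. This beats $2h/3$ exactly when $h>\frac32$, that is, when $\alpha^*>1$.

\section{Symmetric Actions Without Payments}

\begin{proposition}\label{prop:none}
In a symmetric instance without payments, $\phi^*$ is optimal and earns $W(\alpha^*)$. Every optimal scheme recommends only maximizers of $s_\theta(i)+\kappa\alpha^* r_\theta(i)$. The same holds with budget-balanced payments.
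\end{proposition}
\begin{proof}
The scheme $\phi^*$ is symmetric and $D(\phi^*)\ge0$, so by Lemma~\ref{lem:pay} it is persuasive without payments. It earns $W(\alpha^*)$ by Lemma~\ref{lem:thr}. By \eqref{eq:key}, every persuasive pair with $t=0$ earns at most $W(\alpha^*)$, with equality only if its scheme is $\alpha^*$-greedy.
\end{proof}

DNPW write the receiver's weight as $n\lambda$, so $\lambda=\alpha/(n-1)$. The next observation is not needed for optimality. It confirms that $\alpha^*/(n-1)$ is their threshold $\lambda^*$.

\begin{observation}
In a symmetric instance without payments, $\phi^\alpha$ is persuasive for $\alpha>\alpha^*$ and is not persuasive for $0\le\alpha<\alpha^*$.
\end{observation}
\begin{proof}
By Lemma~\ref{lem:pay}, $\phi^\alpha$ is persuasive exactly when $D(\phi^\alpha)\ge0$. Add the inequalities saying that $\phi^\alpha$ is at least as good as $\phi^\beta$ for $S+\alpha D$, and vice versa for $S+\beta D$. The result is $(\beta-\alpha)(D(\phi^\beta)-D(\phi^\alpha))\ge0$, so $D(\phi^\alpha)$ is non-decreasing in $\alpha$.
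\end{proof}

\section{Symmetric Actions With Payments}

\subsection{Arbitrary payments}

\begin{proposition}\label{prop:any}
In a symmetric instance with arbitrary payments, $\phi^1$ with its optimal payments is optimal and earns $W(1)$. Every optimal pair recommends only maximizers of $s_\theta(i)+\frac n{n-1}r_\theta(i)$ and pays the optimal payments.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:pay}, $\phi^1$ with its optimal payments earns $S(\phi^1)+D(\phi^1)=W(1)$. By \eqref{eq:key} with $\alpha=1$, no persuasive pair earns more, and equality requires a $1$-greedy scheme. An optimal pair has $P(i)=T_i$, as any excess could be saved.
\end{proof}

\subsection{Non-negative payments: the dichotomy}

\begin{proposition}\label{prop:dich}
In a symmetric instance with non-negative payments, the optimal utility is $W(\min\{\alpha^*,1\})$.
\begin{enumerate}
\item If $\alpha^*\le1$, then $\phi^*$ without payments is optimal.
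\item If $\alpha^*>1$, then the optimal payments for $\phi^1$ are positive, and $\phi^1$ with these payments is optimal.
\end{enumerate}
Moreover, \emph{every} optimal pair is an optimal no-payment scheme if $\alpha^*<1$, and is optimal for arbitrary payments if $\alpha^*\ge1$.
\end{proposition}
\begin{proof}
Take $\alpha=\min\{\alpha^*,1\}$ in \eqref{eq:key}. Since $t\ge0$, every persuasive pair earns at most $W(\alpha)$. If $\alpha^*\le1$, then $\phi^*$ attains this by Proposition~\ref{prop:none}. If $\alpha^*>1$, then $D(\phi^1)<0$ by the definition of $\alpha^*$. The optimal payments $-D(\phi^1)/n$ are thus positive, and $\phi^1$ attains the bound by Proposition~\ref{prop:any}.

If $\alpha^*<1$, equality in \eqref{eq:key} with $U=W(\alpha^*)$ forces $t=0$, and hence $P=0$. If $\alpha^*\ge1$, the optimal utility is $W(1)$, which is also the optimum with arbitrary payments.
\end{proof}

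Both $\phi^*$ and $\phi^1$ recommend only actions that maximize a combination of $s_\theta$ and $r_\theta$ with strictly positive weights. They are therefore ex-post Pareto efficient.

\section{Many Receivers With Externalities}
\label{sec:multi}

There are now $N$ receivers, each with actions $0$ and $1$, and the prior is arbitrary. If $A\subseteq[N]$ is the set taking action $1$, the sender gets $s_\theta(A)$ and receiver $i$ gets $u_i^\theta(A)$. A scheme draws a set $A$ and privately recommends action $1$ to its members and action $0$ to the rest. Receiver $i$ is paid $p_i(a)$ for following recommendation $a$. Let $P_i(a)$ be this payment times the probability of that recommendation. As before, $t=\sum_{i,a}P_i(a)$ and $U=S(\phi)-t$. Writing $\triangle$ for symmetric difference, persuasiveness says that for all $i$ and $a$,
\[
P_i(a)\ \ge\ T_i(a):=\E\big[\one\{i\text{ is recommended }a\}\,\big(u_i^\theta(A\triangle\{i\})-u_i^\theta(A)\big)\big].
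\]
With $g_i^\theta(A)=u_i^\theta(A)-u_i^\theta(A\setminus\{i\})$, define the advantage by
\[
d_\theta(A)=\sum_{i}\big(u_i^\theta(A)-u_i^\theta(A\triangle\{i\})\big)
=\sum_{i\in A}g_i^\theta(A)-\sum_{i\notin A}g_i^\theta(A\cup\{i\}).
\]
Define $D$, $W$, $\phi^\alpha$, $\alpha^*$ and greediness from $s_\theta+\alpha d_\theta$ as before, with sets in place of actions.

Every scheme has $\sum_{i,a}T_i(a)=-D(\phi)$, so \eqref{eq:key} holds. Also $\sum_A d_\theta(A)=0$, because $A\mapsto A\triangle\{i\}$ is a bijection. This was the only property of $d_\theta$ used to construct $\alpha^*$ and $\phi^*$, so Lemma~\ref{lem:thr} holds too.

\begin{proposition}\label{prop:multi}
In the multi-receiver model:
\begin{enumerate}
\item With arbitrary payments, a pair is optimal if and only if it recommends only maximizers of $s_\theta(A)+d_\theta(A)$ and pays $P=T$.
\item With budget-balanced payments, $\phi^*$ with suitable payments is optimal, and so earns at least as much as any persuasive no-payment scheme. Every optimal pair recommends only maximizers of $s_\theta(A)+\alpha^*d_\theta(A)$.
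\end{enumerate}
\end{proposition}
\begin{proof}
For (1), the unique best payments for $\phi$ are $P=T$. They give utility $S(\phi)+D(\phi)$, which is maximized exactly by the $1$-greedy schemes.

For (2), start from the payments $T$ for $\phi^*$, which total $-D(\phi^*)$, and raise every $p_i(a)$ by $D(\phi^*)/N\ge0$. The resulting pair is persuasive, has $t=0$, and earns $W(\alpha^*)$. By \eqref{eq:key}, no persuasive pair with $t=0$ earns more, and equality requires an $\alpha^*$-greedy scheme.
\end{proof}

\begin{corollary}
With one receiver, two actions, any prior and arbitrary payments, the optimal pairs are those that recommend only maximizers of $s_\theta(i)+2r_\theta(i)$ and pay the optimal payments.
\end{corollary}
\begin{proof}
Take $N=1$. Then $d_\theta(i)$ equals $2r_\theta(i)$ up to a term independent of $i$.
\end{proof}

\section{Conclusion}

In each setting above, the least total payment that makes our candidate scheme persuasive is the linear function $-D(\phi)$, and no persuasive scheme can pay less than its own value of $-D$. The sender thus faces one trade-off, between $S$ and $D$. Money buys the receiver's obedience at rate $1$, and changing the recommendations buys it at rate $\alpha^*$. The dichotomy says that the sender uses the cheaper of the two.

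For asymmetric priors with three or more actions, \eqref{eq:key} remains a valid upper bound but need not be attained. It would be interesting to know when it certifies that a simple scheme is approximately optimal.

\end{document}
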